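\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\cc{\mathbb C}
\def\nn{\mathbb N}
\def\zz{\mathbb Z}
\def\cp{\mathbb{CP}}
\def\la{\lambda}
\def\La{\Lambda}
\def\mcp{\mathcal P}
\def\adj{\operatorname{adj}}
\def\tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\title{On spectral curves and determinantal surfaces in a model of Josephson junction: elementary proofs of regularity and of the genus formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The special double confluent Heun equations that describe an overdamped Josephson junction have polynomial solutions along plane algebraic curves $\Gamma_\ell$, $\ell\in\nn$, the spectral curves. I.V.Netay conjectured that $\Gamma_\ell$ is regular away from a coordinate axis and has genus $\lfloor(\ell-2)^2/4\rfloor$. A.A.Glutsyuk proved this by means of an auxiliary family of surfaces, Stokes data, holomorphic vector bundles and Painlev\'e III equation. We give a proof by linear algebra: at a singular point all the moments of the squared coefficients of an eigenvector would vanish. Irreducibility of $\Gamma_\ell$ comes out of the same proof. By a separate elementary argument we also recover Glutsyuk's theorems on the auxiliary surfaces, with an explicit algebraic parametrization in place of the transcendental one.
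\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction and brief description of results}

The special double confluent Heun equations
\begin{equation}
z^2E''+\bigl((1-\ell)z+\mu(1-z^2)\bigr)E'+\bigl(\la+\mu(\ell-1)z\bigr)E=0
\label{heun}
\end{equation}
arise from the equation $\dot\phi=-\sin\phi+B+A\cos\omega t$ of an overdamped Josephson junction. V.M.Buchstaber and S.I.Tertychnyi \cite{T,BT} found that for $\mu\neq0$ a polynomial solution exists precisely when $\ell\in\nn$ and $(\la,\mu)$ belongs to a certain algebraic curve $\Gamma_\ell$. The main theorem of A.A.Glutsyuk's paper \cite{G} settles I.V.Netay's conjectures \cite{GN} on regularity and genus of this curve. It is deduced there from a study of the so-called determinantal surfaces, whose hyperplane sections are birational to $\Gamma_\ell$.

We prove this theorem directly, working with $\ell\times\ell$-matrices. The complete proof is Section \ref{scurves}. It uses no result of \cite{G} or \cite{GN}. Beyond linear algebra, it needs only the intersection number and genus formulas for curves in $\cp^1\times\cp^1$.

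The surfaces play no role in this proof. Since the theorems about them are also among the main results of \cite{G}, we give them an independent elementary proof in Section \ref{ssurf}.

\subsection{Spectral curves: regularity and genus}

Throughout the paper $\ell\geq1$ is a fixed integer. Let $V$ be the space of complex polynomials in $z$ of degree less than $\ell$. For $E\in V$ the left-hand side of (\ref{heun}) is $(H+\la)E$, where $H:V\to V$ is the three-diagonal operator
\begin{equation}
Hz^k=\mu kz^{k-1}-k(\ell-k)z^k+\mu(\ell-1-k)z^{k+1},\qquad 0\leq k<\ell.
\label{defh}
\end{equation}
The {\it spectral curve} is
$$\Gamma_\ell=\{Q=0\}\subset\cc^2_{\la,\mu},\qquad Q(\la,\mu):=\det(H+\la).$$

\begin{theorem}[\cite{G}, Subsection 1.2]\label{tmain}
1) The curve $\Gamma_\ell^o:=\Gamma_\ell\setminus\{\mu=0\}$ is regular: $dQ\neq0$ at all its points.

2) The curve $\Gamma_\ell$ is irreducible. Its geometric genus is $\left(\frac{\ell-2}2\right)^2$ for even $\ell$, and $\frac{\ell-1}2\cdot\frac{\ell-3}2$ for odd $\ell$.
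\end{theorem}

\subsection{Determinantal surfaces: smoothness and algebraic parametrization}

The following extension of family (\ref{heun}) is considered in \cite{G}:
\begin{equation}
Y'=\left(\frac1{z^2}\begin{pmatrix}-\frac s2&-s\chi\\0&0\end{pmatrix}
+\frac1z\begin{pmatrix}\ell-\chi a&-\frac a2\\ \frac a2&\chi a\end{pmatrix}
+\begin{pmatrix}0&0\\ s\chi&\frac s2\end{pmatrix}\right)Y.
\label{sys}
\end{equation}
Let $\mcp_\pm(\chi,a,s)$ be the determinant of the following $\ell+1$ linear forms in $c_0,\dots,c_\ell$:
\begin{equation}
\begin{aligned}
L_j^\pm&=\tfrac s2c_j+(\chi a-j-1)c_{j+1}\pm\bigl(\tfrac a2c_{\ell-1-j}+\chi sc_{\ell-j}\bigr),\qquad 0\leq j<\ell,\\
L_\ell^\pm&=\tfrac12c_\ell\pm\chi c_0.
\end{aligned}
\label{forms}
\end{equation}
Their matrix is the matrix $G_{1,\ell}\pm G_{2,\ell}$ of \cite{G}. The {\it determinantal surfaces} are $S_\pm=\{\mcp_\pm=0\}\subset\cc^3_{\chi,a,s}$. We write $S_\pm^o=S_\pm\setminus\{s=0\}$.

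Given $s\neq0$ and $(m_0,m_1)\in\cc^2$, define $m_k$ for all $k\in\zz$ by the Bessel recurrence
\begin{equation}
\tfrac s2(m_{k+1}-m_{k-1})=km_k.
\label{bessel}
\end{equation}
The Toeplitz determinant $\tau_N=\det(m_{i-j})_{0\leq i,j<N}$ is a form of degree $N$ in $(m_0,m_1)$ with coefficients in $\cc[s^{-1}]$. Set
$$U=\{(s,[m_0:m_1])\in\cc^*\times\cp^1\ |\ \tau_\ell\tau_{\ell+1}\neq0\}.$$

\begin{theorem}\label{tsurf}
1) For $s\neq0$, system (\ref{sys}) has a non-zero polynomial solution if and only if $(\chi,a,s)\in S_+\cup S_-$.

2) The surfaces $S_\pm^o$ meet neither each other nor the line $\{\chi=a=0\}$.

3) Each $S_\pm^o$ is isomorphic to $U$ as an algebraic variety, by an isomorphism preserving $s$. In particular, it is smooth and rational.

4) For every $s\neq0$ the $s$-fiber of $S_\pm$ is a smooth curve of degree $2\ell+1$, isomorphic to $\cp^1$ with at most $2\ell+1$ punctures.

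5) The polynomials $\mcp_\pm$ are irreducible, and $\mcp_-(\chi,a,s)=\mcp_+(-\chi,-a,s)$.
\end{theorem}

This contains the three theorems and the corollary of \cite[Subsection 1.3]{G}. Statement 3) is more precise than its counterpart there, which gives a biholomorphism with the complement of an analytic curve in $\cc^*\times\cp^1$, not known to be algebraic.

\subsection{Historical remarks}

The factorization (\ref{factor}) below is due to Tertychnyi \cite{T}; see also \cite{BT}. Irreducibility of $\Gamma_\ell$ was first proved by Glutsyuk in \cite{GN}. In the same paper Netay reduced the genus formula to regularity of a model of $\Gamma_\ell$ in $\cp^1\times\cp^1$. Subsection \ref{sgenus} is a self-contained version of his reduction, and the spectrum of the operator $JK+KJ$ used there is also computed in \cite{GN}.

The only earlier proof of regularity known to us is that of \cite{G}. It realizes monodromy--Stokes data by vector bundles with connections, deduces smoothness of $S_\pm^o$, and then uses the Painlev\'e III flow to show that $S^o_\pm$ is transversal to $\{\chi=0\}$. Our Lemma \ref{lkey} replaces all three steps. It is a finite-dimensional relative of the hypervirial identities of quantum mechanics \cite{Hi}, and it is applied through the classical Hellmann--Feynman formula.

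In Section \ref{ssurf}, the symmetry $z\mapsto z^{-1}$ and the argument with the leading monomial of $\mcp_\pm$ come from \cite{G}. The parametrization uses orthogonal polynomials with Bessel moments, whose differential equations and relation to Painlev\'e III are well known \cite{IW,FW}. A general correspondence between polynomial solutions of second order equations and semiclassical moment functionals is established in \cite{BCG}. Our proof that $\tau_{\ell+1}\neq0$ is a case of the Gohberg--Semencul invertibility criterion \cite{GS}. All that we need from these sources is proved below.

\subsection{Plan of proof of main results}

In Subsection \ref{sfact} we pass from $\Gamma_\ell$ to the curve $\det(r+\mu J-K)=0$, where the operators $J$ and $K$ reflect the exponents of monomials about two different centers. At a singular point with $\mu\neq0$, the kernel vector $E=\sum c_kz^k$ would satisfy two quadratic equations. In Subsection \ref{sreg} we use the two reflections to show that these equations force $\sum_kk!(\ell-1-k)!\,c_k^2\,p(k)=0$ for every polynomial $p$, so that $E=0$. In Subsection \ref{sgenus} we close up the curve in $\cp^1\times\cp^1$ and read off its genus.

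In Section \ref{ssurf} we identify the polynomial solutions of (\ref{sys}) with orthogonal polynomials for the moments $m_k$. This gives mutually inverse regular maps between $U$ and $S_+^o$.

\section{Spectral curves. Proof of Theorem \ref{tmain}}\label{scurves}

\subsection{Two reflections and factorization of the determinant}\label{sfact}

Define operators on $V$ by
$$Dz^k=kz^k,\qquad Jz^k=z^{\ell-1-k},\qquad Kz^k=kz^{\ell-k}.$$
Evaluation on monomials gives
\begin{equation}
J^2=1,\qquad K^2=D(\ell-D),\qquad JD=(\ell-1-D)J,\qquad KD=(\ell-D)K,
\label{rel}
\end{equation}
\begin{equation}
JK=\frac d{dz},\qquad JK+KJ=(1-z^2)\frac d{dz}+(\ell-1)z.
\label{jk}
\end{equation}
Equip $V$ with the non-degenerate symmetric bilinear form
$$(z^j,z^k)=\delta_{jk}w_k,\qquad w_k:=k!\,(\ell-1-k)!.$$
The operators $D$, $J$, $K$ are symmetric with respect to it. This is clear for $D$ and $J$. For $K$, the only non-zero pairings are $(Kz^k,z^{\ell-k})=k!(\ell-k)!$ with $0<k<\ell$, and they are invariant under $k\mapsto\ell-k$.

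Set
$$M(\mu,r)=r+\mu J-K,\qquad P=\det M,\qquad C=\{P=0\}\subset\cc^2_{\mu,r},\qquad \pi(\mu,r)=(r^2-\mu^2,\mu).$$
By (\ref{defh}), (\ref{rel}) and (\ref{jk}), one has $H=\mu(JK+KJ)-K^2=\mu^2-(\mu J-K)^2$. Hence
\begin{equation}
H+r^2-\mu^2=-M(\mu,r)M(\mu,-r),\qquad Q\circ\pi=(-1)^\ell P(\mu,r)P(\mu,-r),
\label{factor}
\end{equation}
and the two operator factors commute. In particular, $\pi(C)=\Gamma_\ell$.

\begin{proposition}\label{pker}
Let $(\mu,r)\in C$ and $\mu\neq0$. Then $r\neq0$, $\dim\ker M(\mu,r)=1$ and $P(\mu,-r)\neq0$.
\end{proposition}

\begin{proof}
The operator $JM(\mu,0)=\mu-\frac d{dz}$ is invertible on $V$, so $r\neq0$. The kernels of $M(\mu,r)$ and $M(\mu,-r)$ therefore have zero intersection. By (\ref{factor}), both lie in $\ker(H+r^2-\mu^2)$. The latter kernel has dimension at most one, since $H$ is three-diagonal with non-zero entries $\mu k$ just above the diagonal.
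\end{proof}

\subsection{Vanishing of moments. Proof of regularity}\label{sreg}

\begin{lemma}\label{lkey}
Let $\mu r\neq0$, and let $E\in V$ satisfy
$$KE=rE+\mu JE,\qquad (E,E)=(E,JE)=0.$$
Then $E=0$.
\end{lemma}

\begin{proof}
For a polynomial $p(t)$ set
$$\alpha(p)=(E,p(D)E),\quad\beta(p)=(JE,p(D)E),\quad p_J(t)=p(\ell-1-t),\quad p_K(t)=p(\ell-t).$$
By (\ref{rel}), $Jp(D)=p_J(D)J$ and $Kp(D)=p_K(D)K$. Since the operators are symmetric, it follows that
$$\beta(p)=\beta(p_J),\qquad (KE,p(D)E)=(KE,p_K(D)E),\qquad (KE,p(D)KE)=(E,p_K(D)K^2E).$$
Substituting $KE=rE+\mu JE$ and $K^2=D(\ell-D)$, we obtain
\begin{align}
\mu\,\beta(p_J-p_K)&=r\,\alpha(p_K-p),\label{id1}\\
\alpha\bigl(t(\ell-t)p_K\bigr)&=r^2\alpha(p)+2r\mu\,\beta(p)+\mu^2\alpha(p_J).\label{id2}
\end{align}

We are given that $\alpha(1)=\beta(1)=0$. For $p=t$, identity (\ref{id1}) reads $-\mu\beta(1)=r\alpha(\ell-2t)$. Thus $\alpha(t)=0$.

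Suppose that $\alpha$ vanishes on all polynomials of degree at most $n$, where $n\geq1$. For $p=t,t^2,\dots,t^n$ the differences $p_J-p_K$ have degrees exactly $0,1,\dots,n-1$. So, by (\ref{id1}), $\beta$ vanishes on all polynomials of degree at most $n-1$. Now (\ref{id2}) with $p=t^{n-1}$ shows that $\alpha$ vanishes on a polynomial of degree exactly $n+1$. By induction, $\alpha\equiv0$.

Finally, if $E=\sum c_kz^k$, then $\alpha(p)=\sum_kw_kc_k^2\,p(k)$. Taking $p$ that vanishes at all but one of the points $0,\dots,\ell-1$, we get $c_k=0$ for every $k$.
\end{proof}

\begin{proposition}\label{psmooth}
One has $dP\neq0$ at every point of $C$.
\end{proposition}

\begin{proof}
Let $\mu\neq0$, and let $E$ span $\ker M$ (Proposition \ref{pker}). As $M$ is symmetric, its image is $E^\perp$. The adjugate of $M$ thus has rank one, image $\cc E$ and kernel $E^\perp$. That is, $(\adj M)f=\kappa\,(E,f)E$ for some $\kappa\neq0$. By the formula for the derivative of a determinant,
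$$\frac{\partial P}{\partial r}=\tr(\adj M)=\kappa\,(E,E),\qquad
\frac{\partial P}{\partial\mu}=\tr\bigl((\adj M)J\bigr)=\kappa\,(E,JE).$$
By Lemma \ref{lkey}, these numbers are not both zero.

Let $\mu=0$. The operator $K$ preserves the span of each pair $z^k,z^{\ell-k}$ with $0<k\leq\ell/2$, and $K1=0$. Its eigenvalues are therefore $0$, the numbers $\pm\sqrt{k(\ell-k)}$ with $0<k<\ell/2$, and, for even $\ell$, the number $\ell/2$. They are distinct, so all the roots of $P(0,r)=\det(r-K)$ are simple.
\end{proof}

\begin{proof}[Proof of Statement 1) of Theorem \ref{tmain}]
Each point of $\Gamma_\ell^o$ is the $\pi$-image of a point of $C$ with $\mu\neq0$. By Proposition \ref{pker}, this point is unique, $\pi$ is biholomorphic near it, and $P(\mu,-r)$ does not vanish there. By (\ref{factor}), $Q\circ\pi$ is locally $P$ times a non-vanishing function. Hence $dQ\neq0$, by Proposition \ref{psmooth}.
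\end{proof}

\subsection{Compactification. Proof of irreducibility and of the genus formula}\label{sgenus}

For $\ell=1$ the curve $\Gamma_\ell$ is the line $\{\la=0\}$, and Statement 2) holds. Let $\ell\geq2$. The $\pm1$-eigenspaces of $J$ have dimensions $n_+=\lceil\ell/2\rceil$ and $n_-=\lfloor\ell/2\rfloor$. Let $K_+$, $K_-$ be the diagonal blocks of $K$ with respect to this splitting of $V$. In the coordinates $x=r+\mu$, $y=r-\mu$ one has
$$P=\det\begin{pmatrix}x-K_+&*\\ *&y-K_-\end{pmatrix},$$
where the off-diagonal blocks are constant. Thus $P$ has degree $n_+$ in $x$, with leading coefficient $\det(y-K_-)$, and degree $n_-$ in $y$, with leading coefficient $\det(x-K_+)$.

Both leading coefficients have simple roots. Indeed, $JK+KJ=\diag(2K_+,-2K_-)$. By (\ref{jk}), this operator has the eigenvectors $(1+z)^{\ell-1-j}(1-z)^j$, $0\leq j<\ell$, with the $\ell$ distinct eigenvalues $\ell-1-2j$.

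Consequently, the curve $\overline C\subset\cp^1_x\times\cp^1_y$ of bidegree $(n_+,n_-)$ defined by $P$ misses the point $(\infty,\infty)$, and it meets the lines $\{x=\infty\}$ and $\{y=\infty\}$ transversally at regular points. Together with Proposition \ref{psmooth}, this shows that $\overline C$ is smooth.

If $\overline C$ were reducible, it would be a union of two disjoint curves, of bidegrees $(i,j)$ and $(i',j')$. Their intersection number $ij'+ji'$ would vanish. This forces $i=i'=0$ or $j=j'=0$, which is impossible since $n_\pm\geq1$. So $\overline C$ is irreducible, and hence so is $\Gamma_\ell=\pi(C)$.

A smooth irreducible curve of bidegree $(n_+,n_-)$ in $\cp^1\times\cp^1$ has genus $(n_+-1)(n_--1)$, see \cite[Example V.1.5.2]{Ha}. The map $\pi:C\to\Gamma_\ell$ is bijective outside the finite sets where $\mu=0$, hence birational. The geometric genus of $\Gamma_\ell$ is therefore
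$$\bigl(\lceil\ell/2\rceil-1\bigr)\bigl(\lfloor\ell/2\rfloor-1\bigr).$$
Theorem \ref{tmain} is proved.\qed

\section{Determinantal surfaces. Proof of Theorem \ref{tsurf}}\label{ssurf}

This section is independent of the previous one. We set $\mu=\frac s2$, $r=\frac a2$, $b=2\chi$, and assume that $\mu\neq0$. The operator $D=z\frac d{dz}$ now acts on Laurent polynomials, and we write $f^*(z)=z^\ell f(z^{-1})$. The identity $\mcp_-(\chi,a,s)=\mcp_+(-\chi,-a,s)$ is evident from (\ref{forms}). So Statements 3)--5) need only be proved for the sign $+$.

\subsection{Polynomial solutions. Proof of Statements 1) and 2)}

System (\ref{sys}) reads
\begin{equation}
\begin{aligned}
(\ell-D)Y_1&=r(Y_2+bY_1)+\mu z^{-1}(Y_1+bY_2),\\
DY_2&=r(Y_1+bY_2)+\mu z(Y_2+bY_1).
\end{aligned}
\label{sys2}
\end{equation}

\begin{proposition}\label{pord}
Every non-zero Laurent polynomial solution $Y$ of (\ref{sys2}) is a polynomial with $Y_2(0)\neq0$. In particular, it is unique up to a constant factor.
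\end{proposition}

\begin{proof}
Let $(y_1,y_2)z^k$ be the lowest term of $Y$. The coefficient at $z^{k-1}$ in the first equation gives $y_1+by_2=0$, so $y_2\neq0$. The coefficient at $z^k$ in the second one then gives $ky_2=0$.
\end{proof}

Since $(Df)^*=(\ell-D)f^*$ and $(zf)^*=z^{-1}f^*$, the involution $(Y_1,Y_2)\mapsto(Y_2^*,Y_1^*)$ interchanges the two equations (\ref{sys2}). By Proposition \ref{pord}, a non-zero polynomial solution is an eigenvector of this involution. Thus it has the form $(\pm E^*,E)$, where $E=\sum_{k=0}^\ell c_kz^k$ and $c_0\neq0$. For a pair of this form the two equations are equivalent, and they say that
$$R_\pm(E):=r(\pm E^*+bE)+\mu z(E\pm bE^*)-DE$$
vanishes. Expanding in powers of $z$, we find
\begin{equation}
R_\pm(E)=\sum_{j=0}^{\ell-1}L_j^\pm z^{j+1}+2L_\ell^\pm\,(\mu z^{\ell+1}\pm r).
\label{expand}
\end{equation}
So a non-zero solution $(\pm E^*,E)$ exists exactly when $\mcp_\pm=0$. This proves Statement 1).

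By uniqueness, the two signs cannot occur at the same point, that is, $S_+^o\cap S_-^o=\emptyset$. For $\chi=a=0$ the matrix of the forms (\ref{forms}) is triangular, with determinant $\mu^\ell/2\neq0$. This proves Statement 2).

\subsection{Orthogonal polynomials and parametrization. Proof of Statement 3)}

With a solution of (\ref{bessel}) we associate the linear functional $\La(z^k)=m_k$ on Laurent polynomials. Recurrence (\ref{bessel}) gives $m_{-1}=m_1$, and it is invariant under the substitution $m_k\mapsto m_{-k}$. Hence $m_{-k}=m_k$ for all $k$, and
\begin{equation}
\La(f(z^{-1}))=\La(f),\qquad\La(Df)=\mu\La\bigl((z-z^{-1})f\bigr).
\label{pearson}
\end{equation}
The bilinear form $\langle f,g\rangle=\La(f(z)g(z^{-1}))$ is thus symmetric, and $\tau_N$ is its Gram determinant on $1,z,\dots,z^{N-1}$.

For a polynomial $E=\sum_{k=0}^\ell c_kz^k$ with $c_0=1$ and for $j\in\zz$, set
$$e_j=\langle E,z^j\rangle,\qquad d_j=\mu e_{j+1}+re_{\ell-j}.$$
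By (\ref{pearson}), $\langle E^*,z^j\rangle=e_{\ell-j}$ and $\langle DE,z^j\rangle=je_j+\mu(e_{j-1}-e_{j+1})$. Therefore
\begin{equation}
\langle R_+(E),z^j\rangle=d_j+bd_{\ell-j}-je_j.
\label{pair}
\end{equation}
Also, replacing the first row $\langle1,z^j\rangle$ of the Gram matrix by $\langle E,z^j\rangle$ does not change its determinant. Hence
\begin{equation}
e_1=\dots=e_\ell=0\quad\Longrightarrow\quad\tau_{\ell+1}=e_0\tau_\ell.
\label{cramer}
\end{equation}

\medskip
\noindent{\bf The map $U\to S_+^o$.} Take a point of $U$. Since $\tau_\ell\neq0$, there is a unique $E$ with $c_0=1$ and $e_1=\dots=e_\ell=0$. By (\ref{cramer}), $e_0\neq0$. Set
\begin{equation}
b=-c_\ell,\qquad r=-\mu\,e_{\ell+1}/e_0.
\label{param}
\end{equation}
These are regular functions on $U$. By the choice of $b$ and (\ref{expand}), $R_+(E)$ lies in the span of $z,\dots,z^\ell$. By the choice of $E$ and $r$, one has $d_0=\dots=d_\ell=0$. So (\ref{pair}) shows that $R_+(E)$ is orthogonal to $z,\dots,z^\ell$. As $\tau_\ell\neq0$, it follows that $R_+(E)=0$. Thus (\ref{param}) defines a regular map $T:U\to S_+^o$ preserving $s$.

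\medskip
\noindent{\bf The inverse map.} Take a point of $S_+^o$, and let $E$ be the solution of $R_+(E)=0$ with $c_0=1$. By Proposition \ref{pord}, the last $\ell$ columns of the matrix of the forms (\ref{forms}) are linearly independent. So, by Cramer's rule, the coefficients of $E$ are regular functions on $S_+^o$. We now regard $e_j$ and $d_j$ as linear functions of $(m_0,m_1)\in\cc^2$.

\begin{lemma}\label{linv}
If $d_\ell=0$, then $e_1=\dots=e_\ell=0$. If in addition $e_0=0$, then $m_0=m_1=0$.
\end{lemma}

\begin{proof}
By (\ref{pair}), $je_j=d_j+bd_{\ell-j}$ for all $j\in\zz$. We claim that for $j\neq\ell$
\begin{equation}
je_j=d_{\ell-j}=0\quad\Longrightarrow\quad e_{\ell-j}=e_{j+1}=d_{\ell-j-1}=0.
\label{step}
\end{equation}
Indeed, the relation with index $j$ gives $d_j=0$. The relation with index $\ell-j$ then gives $e_{\ell-j}=0$. The definitions of $d_j$ and $d_{\ell-j-1}$ give the other two equalities.

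If $d_\ell=0$, we apply (\ref{step}) successively for $j=0,\dots,\ell-1$ and get the first assertion. If also $e_0=0$, then $e_{\ell+1}=0$ and $d_{-1}=0$. We may then continue with $j=\ell+1,\ell+2,\dots$, and all the $e_j$ vanish. This means that $\La$ vanishes on the ideal generated by $E$ in $\cc[z,z^{-1}]$.

If $\La$ vanishes on the ideal generated by some $f$, then by (\ref{pearson})
$$\La(gzf')=\La(D(gf))-\La(fDg)=0\quad\text{for all }g.$$
So it also vanishes on the ideal generated by $f'$. Differentiating $E$ until it becomes a non-zero constant, we get $\La=0$.
\end{proof}

By Lemma \ref{linv}, the linear map $(m_0,m_1)\mapsto(d_\ell,e_0)$ is invertible. Choose $(m_0,m_1)$ so that $d_\ell=0$ and $e_0=1$. This pair depends regularly on the point of $S_+^o$, and for it $e_1=\dots=e_\ell=0$.

Let us check that $\tau_{\ell+1}\neq0$. Otherwise, let $f\neq0$ be an element of least degree in the kernel of the form $\langle\,,\rangle$ on polynomials of degree at most $\ell$. Then $f(0)=\langle E,f\rangle=0$, so $f=zg$. For $0\leq j<\ell$ one has $\langle g,z^j\rangle=\langle f,z^{j+1}\rangle=0$. Also $\langle E^*,g\rangle=0$, because $\deg g<\ell$ and $\langle E^*,z^j\rangle=e_{\ell-j}=0$ for $0\leq j<\ell$. Since $E^*$ is monic of degree $\ell$, the polynomial $g$ lies in the same kernel, a contradiction. Thus $\tau_{\ell+1}\neq0$, and $\tau_\ell\neq0$ by (\ref{cramer}).

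We have constructed a regular map $T':S_+^o\to U$. The equalities $L_\ell^+=0$ and $d_\ell=0$ are exactly formulas (\ref{param}), so $T\circ T'$ is the identity. Conversely, for $u\in U$ the moments of $u$ satisfy the equation $d_\ell=0$ written at the point $T(u)$. This equation determines $[m_0:m_1]$, so $T'(T(u))=u$. Statement 3) is proved.

\subsection{Fibers and irreducibility. Proof of Statements 4) and 5)}

Consider degrees in the variables $(\chi,a)$ only. For $j<\ell$ the only quadratic term among the coefficients of $L_j^+$ is $\chi a$, at $c_{j+1}$. The only non-constant coefficient of $L_\ell^+$ is $\chi$, at $c_0$. Hence the highest homogeneous part of $\mcp_+$ is $(-1)^\ell\chi^{\ell+1}a^\ell$.

Fix $s\neq0$. The $s$-fiber of $S_+$ is a non-empty curve, being the zero set of a non-constant polynomial. By Statement 3), it is isomorphic to the complement in $\cp^1$ of the zeros of $\tau_\ell\tau_{\ell+1}$, which is thus a non-zero binary form of degree $2\ell+1$. In particular, the fiber is smooth and irreducible. So $\mcp_+(\cdot,\cdot,s)$ is a power of an irreducible polynomial. The exponent divides both $\ell+1$ and $\ell$, hence equals one, and the fiber has degree $2\ell+1$. This proves Statement 4).

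Finally, let $\mcp_+=F_1F_2$ in $\cc[\chi,a,s]$. The highest homogeneous parts of $F_1$ and $F_2$ in $(\chi,a)$ divide $\chi^{\ell+1}a^\ell$, so they do not depend on $s$. Setting $s=1$ therefore preserves the degrees of both factors in $(\chi,a)$. Since $\mcp_+(\cdot,\cdot,1)$ is irreducible, one factor has degree zero. It coincides with its highest homogeneous part, and so it is a constant. Theorem \ref{tsurf} is proved.\qed

\end{document}
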